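\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prp}{Proposition}
\newtheorem{lem}[prp]{Lemma}
\newenvironment{prf}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\p}{\partial}
\newcommand{\ve}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\C}{\mathbb C}

\begin{document}
\title{On the Deformations of Bihamiltonian Structures of Hydrodynamic Type with Constant Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider bihamiltonian structures of hydrodynamic type whose eigenvalues are simple but may be constant, such as that of the isothermal gas. Under a genericity condition we prove that all deformations are quasitrivial, and we determine all infinitesimal deformations. We show that a constant eigenvalue produces obstructions, and also inequivalent deformations that depend on infinitely many functions of one variable.
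\end{abstract}

\section{Introduction}
The problem of classifying deformations of bihamiltonian structures of hydrodynamic type was posed in \cite{DZ}. Such a structure is a compatible pair of Hamiltonian operators
\[
P_a^{ij}=g_a^{ij}(u)\,\p+\Gamma^{ij}_{a,k}(u)\,u^k_x,\qquad a=1,2,\quad i,j=1,\dots,n,
\]
with $\p=\p_x$ and $\det g_1\ne0$. Its eigenvalues are the roots of $\det(g_2-\la g_1)$. When they are distinct and {\em nonconstant}, the problem is solved. Every deformation is quasitrivial \cite{LZ0,DLZ}, it is determined up to equivalence by $n$ functions of one variable called central invariants \cite{LZ1,DLZ,CKS}, and these functions are arbitrary \cite{CPS}.

All these works exclude constant eigenvalues. If $c$ is such an eigenvalue, the metric of $P_2-cP_1$ is degenerate everywhere. The closest result we know is that of Savoldi \cite{Sa}, who computed deformations up to second order of single brackets with degenerate metric and few components, and found nontrivial ones. Here we treat pairs with constant eigenvalues, in all orders and for any $n$.

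We work with holomorphic germs at a point $u_0$ where the eigenvalues are distinct. By \cite{Fe,Mo} there are coordinates in which
\[
g_1^{ij}=f^i(u)\,\delta^{ij},\qquad g_2^{ij}=\la_i(u^i)f^i(u)\,\delta^{ij}.
\]
Taking $u_0$ generic, we may assume that $\la_1,\dots,\la_q$ are constant and that $\la_i=u^i$ for $i>q$. We impose the open condition
\begin{equation}\label{gen}
\kappa_i:=\sum_{j\ne i}(\la_j-\la_i)\,f^j\Big(\frac{\p (f^i)^{-1/2}}{\p u^j}\Big)^2\ne0\ \text{ at }u_0,\qquad i=1,\dots,q.
\end{equation}
For example, the isothermal gas $\rho_t+(\rho v)_x=0$, $v_t+vv_x+\rho_x/\rho=0$ is Hamiltonian with respect to
\[
P_1=\begin{pmatrix}0&\p\\ \p&0\end{pmatrix},\qquad
P_2=\begin{pmatrix}\rho\p+\frac12\rho_x&-\frac12v_x\\[2pt] \frac12v_x&\rho^{-1}\p+\frac12(\rho^{-1})_x\end{pmatrix}.
\]
This is the case of exponent $1$ in Nutku's family of pairs for polytropic gases \cite{Nu}. Its eigenvalues are $\pm1$, and in the coordinates $\log\rho\pm v$ one finds $\kappa_{1,2}=\pm\frac18$.

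A {\em deformation} is a compatible pair of Hamiltonian operators $P_a+\sum_{m\ge1}\ve^mP_{a,m}$. Here $P_{a,m}$ is a differential operator whose coefficients are polynomial in the derivatives of $u$, and each of its terms contains $\p$ exactly $m+1$ times. Deformations are {\em equivalent} if they are related by a Miura transformation $u\mapsto u+\sum_{m\ge1}\ve^mF_m$, where $F_m$ is a differential polynomial of degree $m$. A deformation is {\em quasitrivial} if it is reduced to $(P_1,P_2)$ by such a transformation in which negative powers of $u^1_x,\dots,u^n_x$ are allowed. An {\em infinitesimal deformation of order $m$} is a pair $P_a+\ve^mP_{a,m}$ that is bihamiltonian modulo $\ve^{m+1}$. We denote by $\mathcal H_m$ the space of these, modulo the transformations $u\mapsto u+\ve^mF_m$.

\medskip
\noindent{\bf Main Theorem.} {\em Assume (\ref{gen}).
\begin{itemize}
\item[(a)] Every deformation of $(P_1,P_2)$ is quasitrivial.
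\item[(b)] $\mathcal H_m=0$ for odd $m$. For $k\ge0$, the space $\mathcal H_{2k+2}$ is parametrized by arbitrary germs of functions of one variable
\[
\vp_{ijk},\qquad 1\le i\le q,\quad 1\le j\le\frac{k+7}6,
\]
together with germs $c_{q+1},\dots,c_n$ when $k=0$. The germs $\vp_{i10}$ are taken modulo constants.
\item[(c)] An infinitesimal deformation of order $2$ extends to a deformation if all $\vp_{i10}$ are constant. Otherwise it is obstructed at order $\ve^4$.
\item[(d)] Every choice of the $c_i$ and of the $\vp_{ijk}$ with $j\le(k-2)/6$ gives a deformation, whose first nonzero correction represents the nonzero parameters of lowest order. Different choices give inequivalent deformations.
\end{itemize}}

For $q=0$ this is the known theory. For $q\ge1$ quasitriviality survives, but deformations can be obstructed, and they are not determined by their terms up to any finite order. Thus the isothermal gas has no deformation that is nontrivial at order $\ve^2$, yet it has nontrivial deformations starting at each of the orders $\ve^{18},\ve^{20},\dots$. Condition (\ref{gen}) cannot be omitted from (a), as the scalar deformation $(\p,\ c\,\p+\ve^2\p^3)$ shows.

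Section 2 contains the proof. Section 3 lists the cases that the theorem leaves undecided.

\section{Proof of the Main Theorem}
We describe local multivectors by odd variables, as in \cite{Ge,LZ2}. Let $\cO$ be the ring of germs at $u_0$. Let $A$ be the polynomial algebra over $\cO$ in the even variables $u^{i,l}=\p^lu^i$, $l\ge1$, and the odd variables $\p^l\theta_i$, $l\ge0$. An element has bidegree $(p,d)$ if it contains $p$ odd variables and $d$ derivatives, and we call $d$ its degree. Put
\[
L=A[\,1/u^i_x,\ \log u^i_x:\ 1\le i\le n\,],\qquad\deg\log u_x^i=0.
\]
If $\p$ acts on a space $E$, we write $\bar E=E/\p E$ and denote the projection by $\int$. The elements of $\bar A^p$ are the local $p$-vectors, and $[\ ,\,]$ is their Schouten bracket.

Let $P_\la=P_2-\la P_1$. The operator $[P_\la,\cdot\,]$ is induced by the odd derivation $D$ that commutes with $\p$ and satisfies $Du^i=P_\la^{ij}\theta_j$, $D\theta_i=\delta P_\la/\delta u^i$. It has bidegree $(1,1)$ and square zero, and it is independent of the coordinates if $\theta$ transforms as a covector. We write $H^p_d$ for its cohomology and put $H_d=\bigoplus_pH^p_d$. When $\p$ is injective on $E$ in nonzero degrees, there is an exact sequence
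\begin{equation}\label{bar}
H^p_d(E)\to H^p_d(\bar E)\to H^{p+1}_d(E),\qquad d\ge1,
\end{equation}
whose second map sends $\int\omega$ to $\p^{-1}D\omega$. In particular $H_d(E)=0$ implies $H_d(\bar E)=0$.

Let $\g^p$ be the space of polynomials in $\la$ of degree less than $p$ with coefficients in $\bar A^p$, and define $\g_L$ in the same way from $L$. These are differential graded Lie algebras, and $\g^0=\g_L^0=0$. A deformation is the same as a solution $Q=\sum\ve^mQ_m$, $Q_m\in\g^2_{m+1}$, of
\begin{equation}\label{mc}
DQ_m=-\frac12\sum_{0<l<m}[Q_l,Q_{m-l}],\qquad m\ge1,
\end{equation}
and $\mathcal H_m=H^2_{m+1}(\g)$. Complexes polynomial in $\la$ are used in \cite{CPS,CKS}. We shall compute with ours locally on the projective line of $\la$, a point of view on pencils that goes back to \cite{GZ}.

For a ring $\cR$ of functions of $(u,\la)$ we put $A(\cR)=\cR\otimes_\cO A$, and likewise for $L$. Let $\cR_i$ be the ring of germs at $(u_0,\la_i(u_0))$. When $i$ is fixed we write $t=\la_i-\la$. Set
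\[
\g_i=\bar A(\cO[[t]])\quad(i\le q),\qquad\g_i=\bar A(\cR_i)\quad(i>q).
\]

\begin{prp}\label{global}
\begin{itemize}
\item[(i)] $H_d(\g_L)=0$ for $d\ge2$.
\item[(ii)] The natural map $\g\to\bigoplus_i\g_i$ induces isomorphisms on $H_d$ for $d\ge3$.
\item[(iii)] $H^2_2(\g)=0$.
\end{itemize}
\end{prp}

\begin{prp}\label{local}
For $i>q$ we have $H^2_d(\g_i)=0$ if $d\ge4$, while $H^2_3(\g_i)$ is parametrized by one germ $c_i$ and is represented by cocycles with $[Q,Q]=0$. For $i\le q$ the following hold.
\begin{itemize}
\item[(i)] $H^2_d(\g_i)=0$ for even $d\ge4$. The space $H^2_{2k+3}(\g_i)$ is parametrized by germs $\vp_{jk}$, $1\le j\le(k+7)/6$, with $\vp_{10}$ taken modulo constants.
\item[(ii)] For any germs $\vp_{jk}$ with $j\le(k-2)/6$, equation (\ref{mc}) has a solution in $\g_i$ that is even in $\ve$. Its term $Q_{2k+2}$ is the sum of a cocycle with parameters $\vp_{jk}$ and of a bivector which depends only on the parameters of lower order and vanishes with them.
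\item[(iii)] If $Q$ represents a nonzero class in $H^2_3(\g_i)$, then $[Q,Q]$ is not exact.
\end{itemize}
\end{prp}

We first deduce the theorem from these two propositions.

\medskip
\begin{prf}[Proof of the Main Theorem]
(a) We remove the terms of a deformation one at a time with nonpolynomial vector fields, as in \cite{LZ0}. The term of order $\ve$ is removed by Proposition \ref{global}(iii). Suppose that the first remaining term is $\ve^mQ_m$, $m\ge2$, and that it contains no logarithms. It is a cocycle, so $Q_m=DX$ with $X\in\g_L^1$ of degree $m$. The derivative of $X$ with respect to $\log u^i_x$ is a cocycle, and it vanishes because $H^1_m(\g_L)=0$ and $\g_L^0=0$. So $X$ contains no logarithms, and the flow of $\ve^mX$ removes $Q_m$.

(b) This follows from Proposition \ref{global}(ii),(iii) and Proposition \ref{local}.

(d) Proposition \ref{local} gives an even solution $Q^{(i)}$ of (\ref{mc}) in each $\g_i$. We construct an even solution $Q$ in $\g$, and change the $Q^{(i)}$ by even Miura transformations with coefficients depending on $\la$, so that all of them agree. Suppose this is done below the even order $m$. The right hand side of (\ref{mc}) is a cocycle of degree $m+2$ which is exact in every $\g_i$, hence it has a primitive $Q_m\in\g$. The differences $Q_m-Q_m^{(i)}$ are cocycles of degree $m+1\ge3$. Adding a cocycle to $Q_m$ makes them all exact, and then transformations $\exp(\ve^mX_i)$ make them zero.

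We make all these choices by fixed linear maps. If two sets of parameters first differ at order $m$, the resulting deformations $Q,Q'$ then agree below that order, and $Q_m-Q'_m$ is a cocycle representing the difference of the parameters.

Suppose that a Miura transformation $T$ takes $Q$ to $Q'$. So does the transformation $T^*$ obtained by $\ve\mapsto-\ve$. Hence $V=(T^*)^{-1}T$ fixes $Q$, and so does $V^{-1/2}=\exp(-\frac12\log V)$. Since $V^*=V^{-1}$, the equivalence $TV^{-1/2}$ is even. If its logarithm began with a term $\ve^lX$, $2\le l<m$, then $X$ would be a nonzero cocycle, against $H^1_l(\g_L)=0$. Therefore $Q_m-Q_m'$ is exact, a contradiction.

(c) The first assertion is a case of (d). The second follows from Proposition \ref{local}(iii) and equation (\ref{mc}) with $m=4$.
\end{prf}

The propositions are proved in a series of lemmas. Let $\Sigma=\{\la_1(u_0),\dots,\la_n(u_0)\}$, and let $E$ be $A$ or $L$. We denote by $E(\cR_\infty)$ the complex whose coefficients are germs of holomorphic functions along $\{u_0\}\times(\mathbb P^1\setminus\Sigma)$, except that in $E^p$ they are required to be $O(\la^{p-1})$ at $\la=\infty$. We denote by $\cR_i^\times$ the ring of germs along $\{u_0\}\times\{0<|\la-\la_i(u_0)|<\delta\}$, with $\delta$ arbitrarily small.

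\begin{lem}\label{poin}
We have $H_d(E(\cR_\infty))=H_d(E(\cR_i^\times))=0$ for $d\ge1$. For $d\ge2$ we have $H_d(E(\cR_i[1/t]))=0$, and also $H_d(E(\cO((t))))=0$ if $i\le q$.
\end{lem}
\begin{prf}
Over all these rings $g_\la=g_2-\la g_1$ is invertible, so we can take $Du^{j,l}$, $l\ge0$, and $g_\la^{jj}\theta_j$ as the odd generators. In these generators the condition at $\la=\infty$ says that the coefficients vanish there. The complex becomes the de Rham complex of the jet space with values in the exterior algebra on the $g_\la^{jj}\theta_j$. On the latter $D$ acts by the flat Levi-Civita connection of $g_\la$, because $D\theta=0$ in flat coordinates.

The Poincar\'e lemma in the variables $u^{j,l}$, $l\ge1$, holds for $A$, and it holds for $L$ thanks to the logarithms. It leaves the forms in $Du^1,\dots,Du^n$, for which $d$ is the degree of the form. Over $\cR_\infty$ and $\cR^\times_i$ there is a flat frame normalized at $u_0$, so the Poincar\'e lemma in $u$ gives the first claim. The connection matrices in the directions $u^j$, $j\ne i$, have no pole at $t=0$. Hence there is a holomorphic frame that is flat in these directions, and the Poincar\'e lemma in these $n-1$ variables leaves only forms of degree at most $1$.
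\end{prf}

\begin{lem}\label{mv}
For $d\ge2$ we have $H_d(\g)\cong\bigoplus_iH_d(\bar A(\cR_i))$ and $H_d(\g_L)\cong\bigoplus_iH_d(\bar L(\cR_i))$.
\end{lem}
\begin{prf}
The Cauchy integral over a fixed small circle splits an element of $\cR_i^\times$ into an element of $\cR_i$ and a germ along $\{u_0\}\times(\mathbb P^1\setminus\{\la_i(u_0)\})$ that vanishes at $\infty$. With Liouville's theorem this gives exact sequences
\[
0\to E^p[\la]_{\deg<p}\to E^p(\cR_\infty)\oplus\bigoplus_iE^p(\cR_i)\to\bigoplus_iE^p(\cR_i^\times)\to0.
\]
Modulo $\p$ they stay right exact, and they stay exact in degrees $d\ge2$ because $\p$ is injective in degree $d-1$. The claim now follows from Lemma \ref{poin} and (\ref{bar}).
\end{prf}

\begin{lem}\label{nf}
For $i>q$ there are coordinates $w,y^1,\dots,y^{n-1}\in\cR_i$, with $w/t$ a unit, in which
\[
P_\la=(2w\p+w_x)\oplus\p\oplus\dots\oplus\p.
\]
For $i\le q$ there are coordinates $r,s,y^1,\dots,y^{n-2}\in\cO[[t]]$, with $r$ a unit and $s|_{t=0}$ a function of $u^i$, in which
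\begin{equation}\label{model}
P_\la=\begin{pmatrix}\p&-s_x/r\\ s_x/r&-t\,r^{-1}\p\,r^{-1}\end{pmatrix}\oplus\p\oplus\dots\oplus\p.
\end{equation}
\end{lem}
\begin{prf}
The operator $P_\la$ is determined by the flat metric $\sum h_j^2(du^j)^2$, where $h_j=((\la_j-\la)f^j)^{-1/2}$. Put $t=\tau^2$.

Let $i>q$, and use $\tau$ as a coordinate in place of $u^i$. The metric becomes holomorphic and nondegenerate at $\tau=0$, and it is invariant under $\tau\mapsto-\tau$. So it has orthonormal flat coordinates, holomorphic in $\la$, of which $y^0$ is odd and $y^1,\dots,y^{n-1}$ are even. Take $w=(y^0)^2/2$.

Let $i\le q$. A form $\sum h_j\psi_jdu^j$ is parallel if and only if
\[
\p_k\psi_j=\beta_{jk}\psi_k\ \ (j\ne k),\qquad\p_k\psi_k=-\sum_{j\ne k}\beta_{jk}\psi_j,\qquad\beta_{jk}=h_j^{-1}\p_jh_k,
\]
where $\p_k=\p/\p u^k$. This system preserves scalar products and is invariant under $\iota:(\tau,\psi_i)\mapsto(-\tau,-\psi_i)$. The equations with $k\ne i$ are holomorphic at $\tau=0$, so it suffices to solve the equation with $k=i$ on the $u^i$-axis through $u_0$. It has the form $\tau\p_i\psi=B\psi$ with $B$ holomorphic. By (\ref{gen}), $B|_{\tau=0}$ is diagonalizable, with simple eigenvalues $\pm\gamma'(u^i)=\pm\sqrt{-\kappa_i}$ and a kernel of dimension $n-2$.

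By the formal splitting lemma \cite[Ch.~VII]{Wa}, a gauge transformation that is a power series in $\tau$ splits such an equation into blocks corresponding to the distinct eigenvalues of $B|_{\tau=0}$. We obtain a fundamental system consisting of two solutions $\psi^\pm\in e^{\pm\gamma/\tau}\cO[[\tau]]^n$, with $\psi^-=\iota\psi^+$, and of $n-2$ solutions in $\cO[[\tau]]^n$. Since scalar products are constant, the $\psi^\pm$ are null and orthogonal to the other solutions. We normalize $\psi^+\cdot\psi^-=2$. The other solutions have $\psi_i=O(\tau)$, so they can be chosen $\iota$-invariant and orthonormal. They give forms $dy^a$ with $y^a\in\cO[[t]]$.

Inverting $\gamma'+\tau\p_i$ formally, we solve $\p_iv^+=h_i\psi^+_i$ by $v^+=e^{\gamma/\tau}F(\tau)$. Here $F\in\cO[[\tau]]$ is a unit, since the eigenvector of $B$ has nonzero $i$-th component. As $\p_i$ is injective on series of this form, $dv^+=\sum h_j\psi_j^+du^j$. Put $v^-(\tau)=v^+(-\tau)$. Then $v^\pm=re^{\pm s/\tau}$, where
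\[
r=\sqrt{F(\tau)F(-\tau)},\qquad s=\gamma+\frac\tau2\log\frac{F(\tau)}{F(-\tau)}
\]
lie in $\cO[[t]]$. The metric equals
\[
dv^+dv^-+\sum(dy^a)^2=dr^2-t^{-1}r^2ds^2+\sum(dy^a)^2.
\]
Comparing determinants shows that $r,s,y^a$ are coordinates, and (\ref{model}) is the operator of this metric.
\end{prf}

In both cases we denote by $\eta_a$ the odd variable conjugate to $y^a$, so that $Dy^a=\p\eta_a$ and $D\eta_a=0$. Let $\Lambda$ be the exterior algebra on the $\eta_a$.

\begin{lem}\label{vir}
Let $i>q$. Then $H_d(\bar A(\cR_i))=0$ for $d=2$ and $d\ge4$, the first assertion of Proposition \ref{local} holds, and $H_d(L(\cR_i))=0$ for $d\ge2$.
\end{lem}
\begin{prf}
Let $\zeta$ be conjugate to $w$. Then $Dw=2w\zeta_x+w_x\zeta$ and $D\zeta=\zeta\zeta_x$. The Poincar\'e lemma eliminates the jets of $y^a$ and the derivatives of $\eta_a$. To the rest we apply the weight argument of Gelfand and Fuks \cite{Fu}. The derivation $[D,\p/\p\zeta_x]$ multiplies $\p^lw$ by $l+2$ and $\p^l\zeta$ by $l-1$. So only the monomials of weight zero contribute, namely $1$, $\zeta_x$, $\zeta\zeta_{xx}=D\zeta_x$ and $\zeta\zeta_x\zeta_{xx}$. Thus the cohomology of $A(\cR_i)$ is free over $\cO_\la\otimes\Lambda$ on $1$ and $\zeta\zeta_x\zeta_{xx}$, where $\cO_\la$ denotes the germs of functions of $\la$.

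Since $D(\zeta_x\zeta_{xx})=\p(\zeta\zeta_x\zeta_{xx})$, the sequence (\ref{bar}) shows that $H^2_3(\g_i)$ is parametrized by the constant bivectors $c_i(\la)\int\zeta_x\zeta_{xx}$. It also gives the stated vanishing.

Now write $L$ for $L(\cR_i)$ and consider $L[1/w]/L$. On this module $w$ is locally nilpotent, so inverting $u^i_x$ and adjoining its logarithm is the same as doing so for $w_x$. Filter it by the images $F_l$ of $w^{1-l}L+\zeta w^{-l}L$, $l\ge1$. For $l\ge2$ the complex $F_l/F_{l-1}$ is acyclic, because $D$ maps its first summand onto the second by multiplication by $(1-l)w_x\zeta/w$.

We are left with $F_1=(Dw/w)\cdot L/(w,\zeta)$. In $L/(w,\zeta)$ we have $D\p^lw=(2l+1)w_x\p^l\zeta$ plus terms with lower derivatives of $\zeta$. So this quotient is the product of $\Lambda$ and the de Rham complex in the variables $\p^lw$, $l\ge1$, and $u^{j,l}$, $j\ne i$. Hence the cohomology of $L[1/w]/L$ is $(Dw/w)\,\cO_\la\otimes\Lambda$. All these classes lift to cocycles of $L[1/w]$. Therefore $H_d(L)$ injects into $H_d(L[1/w])$, which is zero for $d\ge2$ by Lemma \ref{poin}.
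\end{prf}

From now on $i\le q$, and we use the coordinates (\ref{model}). Rescaling $r$ and the $y^a$ only multiplies (\ref{model}) by a constant, so we may assume $r=1$, $y=0$ at the base point. With $\xi=\theta_r/r$ and $\vt=\theta_s/r$ we have
\begin{equation}\label{D}
Dr=(r\xi)_x-s_x\vt,\qquad Ds=\xi s_x-t\vt_x/r.
\end{equation}
At $t=0$ we also have $D\xi=\xi\xi_x$ and $D\vt=\xi\vt_x$. Put
\[
A'=A[1/s_x],\qquad M=A'/A,\qquad M'=M[1/s_{xx}],\qquad N=M'/M.
\]
The derivation $\p$ raises the order of the pole in $s_x$ on $M$, and in $s_{xx}$ on $N$, so it is injective on both. Hence $\bar M=\bar A'/\bar A$, $\bar M\subset\bar M'$ and $\bar N=\bar M'/\bar M$.

For any of these spaces $E$, let $E_0$ be the complex with $t=0$, and let $E_\Pi=E\otimes\Pi$ be the complex of polar parts, $\Pi=\C((t))/\C[[t]]$. By induction on the order of the pole, $H^p_d(E_0)=0$ implies $H^p_d(E_\Pi)=0$.

\begin{lem}\label{conn}
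We have $H_d(L(\cR_i))=0$ for $d\ge2$. For $\cR=\cR_i$ or $\cO[[t]]$, consider the connecting maps
\begin{equation}\label{two}
H^{p-2}_{d-2}(\bar M_\Pi)\longrightarrow H^{p-1}_{d-1}(\bar A_\Pi)\longrightarrow H^p_d(\bar A(\cR)).
\end{equation}
The second is onto for $d=2$ and bijective for $d\ge3$. The first is bijective for $d\ge4$, and for $(p,d)=(2,3)$ it is onto with kernel $\Pi\int s_{xx}/s_x$.
\end{lem}
\begin{prf}
Both rings $\cR$ have the same module of polar parts, so the claim on the second map follows from Lemma \ref{poin}.

At $t=0$ and with $s_x$ inverted, (\ref{D}) gives $\xi=Ds/s_x$ and $\vt=((r\xi)_x-Dr)/s_x$. Thus $A'_0$ is the product of $\Lambda$ and the de Rham complex of the jet space with $s_x$ inverted. Its cohomology is $\Lambda\oplus\Lambda\,Ds_x/s_x$. It follows that $H_d(\bar A'_\Pi)=0$ for $d\ge2$. By (\ref{bar}), $H^0_1(\bar A'_0)$ is spanned by $\int s_{xx}/s_x$, and this functional is closed for all $t$. This proves the claim on the first map.

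For $L_0$ the same description leaves only $\Lambda$. So $H_d(L_\Pi)=0$ for $d\ge1$, and Lemma \ref{poin} gives $H_d(L(\cR_i))=0$ for $d\ge2$.
\end{prf}

Lemmas \ref{mv}, \ref{vir} and \ref{conn} prove parts (i) and (ii) of Proposition \ref{global}. The remaining assertions depend on the complex $\bar M$, which we study by taking residues at the critical points of $s(x)$. Let
\[
R=A[1/s_{xx}]/(s_x),\qquad\Delta=D-\frac{Ds_x}{s_{xx}}\,\p,\qquad z=\frac{s_{xx}}{r^2}.
\]
The derivation $\Delta$ kills $s_x$, so it acts on $R[[t]]$. It computes the variation of a function of the jets evaluated at a moving nondegenerate critical point.

Integration by parts lowers any pole in $M'$ to a simple one, while a nonzero total derivative has a pole of order at least two. So the map $G\mapsto\int G\,s_{xx}/s_x$ is a bijection $R\to\bar M'$, which raises the degree by one. Writing $s_{xx}/s_x=\p\log s_x$ and integrating by parts, we see that it takes $\Delta$ to $D$. We use it to identify $\bar M'$ with $R$.

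The formal saddle point expansion at a nondegenerate critical point has the form
\begin{equation}\label{saddle}
\int r\,e^{s/\tau}dx\sim(-2\pi\tau/z)^{1/2}\,e^{s/\tau}\,Y(\tau),\qquad Y\in1+\tau R[[\tau]].
\end{equation}
With $t=\tau^2$ we define two elements of $R[[t]]$, of degrees $0$ and $2$, by
\[
S=s+\frac\tau2\log\frac{Y(\tau)}{Y(-\tau)},\qquad Z=\frac z{Y(\tau)Y(-\tau)}.
\]

\begin{lem}\label{morse}
The cohomology of $R_0$ is the exterior algebra on $\xi$ and the $\eta_a-y^a\xi$, over the Laurent polynomials in $z$ whose coefficients are functions of $s$. Hence $R_0$ and $R_\Pi$ have no cohomology in odd degrees. The cocycles of $R_\Pi$ of bidegree $(0,2k)$ are the polar parts of the finite sums
\begin{equation}\label{G}
G=\sum_{j=1}^Jt^{-j}\vp_j(S)\,Z^k,
\end{equation}
and such a cocycle determines the $\vp_j$.
\end{lem}
\begin{prf}
At $t=0$ we have $\Delta=D-\xi\p$, and $\Delta$ kills $s$, $z$, $\xi$ and $\eta_a-y^a\xi$. On the other even generators it acts by
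\begin{align*}
\Delta r&=r\xi_x,&\Delta\,\p^ls&=l\,s_{xx}\,\p^{l-1}\xi+\cdots\quad(l\ge3),\\
\Delta\,\p^ly^a&=\p^{l+1}\eta_a-\xi\,\p^{l+1}y^a,&\Delta\,\p^lr&=-l\,s_{xx}\,\p^{l-1}\vt+\cdots\quad(l\ge1).
\end{align*}
The dots in the first line contain only lower derivatives of $\xi$. Those in the second line contain derivatives of $\xi$ and lower derivatives of $\vt$. So these images, together with $\xi$ and the $\eta_a-y^a\xi$, are free odd generators, and the Poincar\'e lemma gives the first two claims.

By (\ref{D}), $D(re^{s/\tau})=\p\big(e^{s/\tau}(r\xi-\tau\vt)\big)$. The saddle point expansion of a total derivative is zero, so $\Delta$ kills the right hand side of (\ref{saddle}). The odd and even parts of its logarithm give $\Delta S=\Delta Z=0$. Thus (\ref{G}) is a cocycle. Conversely, the leading coefficient of a cocycle of $R_\Pi$ of bidegree $(0,2k)$ has the form $\vp(s)z^k$, and we conclude by induction on the order of the pole.
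\end{prf}

\begin{prf}[Proof of Proposition \ref{global}(iii)]
By Lemmas \ref{mv}, \ref{vir} and \ref{conn} it suffices to show that $H^1_1(\bar A_0)=0$. Consider the exact sequence
\[
H^0_0(\bar M_0)\to H^1_1(\bar A_0)\to H^1_1(\bar A'_0)\to H^1_1(\bar M_0).
\]
The first space is contained in $H^0_{-1}(R_0)=0$. The third has dimension at most $n-1$, by (\ref{bar}) and the proof of Lemma \ref{conn}. It contains the $n-1$ classes
\[
D\int\log s_x,\qquad-D\int y^a\log s_x=\int\frac{\eta_as_{xx}-y^aDs_x}{s_x}.
\]
Their images $\xi$ and $\eta_a-y^a\xi$ are independent in the cohomology of $R_0$. So the last map is injective, and $H^1_1(\bar A_0)=0$.
\end{prf}

We must next decide which cocycles (\ref{G}) lie in $\bar M_\Pi$. For this we introduce a grading. Replace $\cO$ by the ring $U$ of polynomials in symbols $\vp_{jk}^{(l)}$, $l\ge0$, with coefficients holomorphic in $r,y$, where $\p\vp^{(l)}_{jk}/\p s=\vp^{(l+1)}_{jk}$. Substituting germs for the symbols commutes with all our operations. Define a weight $\nu$ by
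\[
\nu(\p)=-1,\quad\nu(s_x)=2,\quad\nu(\theta_s)=-3,\quad\nu(t)=6,\quad\nu(\vp^{(l)}_{jk})=-3l,
\]
and give weight zero to $\theta_r$, $\eta_a$ and the functions of $r,y$. Then $\nu$ is additive under the Schouten bracket, and $P_\la$ and $D$ have weight $-1$. The series $Y$ is invariant under rescaling $x$, and under rescaling $s$ and $\tau$ together. Hence $\nu(Z)=1$, $\nu(S-s)=3$ and $\nu(\vp_{jk}(S))=0$.

The only generators of positive weight are $t$, $s_x$ and $s_{xx}$. Every monomial of $N_\Pi$ contains all three to negative powers, so it has $\nu\le-9$. Therefore
\begin{equation}\label{nine}
\bar M_\Pi=\bar M'_\Pi\quad\text{over $U$, in all weights }\nu>-9.
\end{equation}

\begin{lem}\label{airy}
Let $k\ge0$, and suppose that $\vp_J$ in (\ref{G}) is nonzero, and nonconstant if $k=0$. Then $G\in\bar M_\Pi$ if and only if $6J\le k+7$.
\end{lem}
\begin{prf}
The functional $\int t^{-j}\vp(S)Z^ks_{xx}/s_x$ has weight $k-6j-1$, so the condition is sufficient by (\ref{nine}).

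For the converse we let two critical points merge. A similar cancellation of poles is exploited for tautological relations in \cite{Ja}. Suppose that $G\in\bar M_\Pi$ and $k\le6l-2$, where $l=J-1$. Evaluate on
\[
s=s_0+\tfrac13x^3-ax,\qquad r=1+bx,\qquad y=0.
\]
The critical points are $x=\alpha$, where $\alpha^2=a$. The coefficient $G_1$ of $t^{-1}$ in $G$ is the residue of a density whose only denominators are powers of $s_x$. So the sum of the two values of $G_1$ is a contour integral, and it is holomorphic at $a=0$. We shall show that it has a pole.

Let $I(\tau)$ be the expansion of $\int e^{(x^3/3-ax)/\tau}dx$ at $x=\alpha$. It satisfies $\tau^2I_{aa}=aI$, and the left hand side of (\ref{saddle}) is $e^{s_0/\tau}(I-b\tau I_a)$. The product $\mu=I(\tau)I(-\tau)$, normalized to begin with $1/\alpha$, satisfies $t\mu_{aaa}=4a\mu_a+2\mu$. Hence
\[
\mu=\alpha^{-1}\Phi(t/a^3),\qquad\Phi(X)=\sum_{h\ge0}m_hX^h,
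\]
where
\[
m_0=1,\qquad\frac{m_h}{m_{h-1}}=\frac{(6h-5)(6h-3)(6h-1)}{96h}.
\]
Since the Wronskian of $I(\tau)$ and $I(-\tau)$ is constant, we get
\[
Z=\frac2{\mu+2b}+O(b^2),\qquad\frac{\p S}{\p b}\Big|_{b=0}=-\frac t2\,\frac{\p\log\mu}{\p a}.
\]

Give $\alpha,b,t$ the weights $1,-1,6$, so that $Z$ and $S-s_0$ have weights $1$ and $3$. The part of $G_1$ of lowest weight is $\vp_J(s_0)\,[t^l]Z^k$ if $k>0$, and $\vp_J'(s_0)\,[t^l]S$ if $k=0$. Take its coefficient of $b^0$ if $k>0$ is even, and of $b^1$ otherwise. For generic $s_0$ and up to a nonzero factor, we obtain the following.
\begin{itemize}
\item If $k>0$, we get $a^{e/2-3l}\,[X^l]\Phi^{-e}$, where $e$ is $k$ rounded up to an even number. Note that $e\le6l-2$.
\item If $k=0$, we get $a^{-1}$ for $l=1$, and $a^{2-3l}\,[X^{l-1}]\log\Phi$ for $l\ge2$.
\end{itemize}
These are negative powers of $a$, and they are equal at the two critical points. It remains to show that $[X^h]\log\Phi$ and $[X^h]\Phi^{-e}$ are nonzero for $h\ge1$ and $0<e\le6h$.

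Put $W=\Phi-1$. The ratios $m_h/m_{h-1}$ increase and are at least $\frac{15}{16}h(h-1)$, and $m_1=\frac5{32}$. Therefore
\[
h\,[X^h]W^2\le h(h-1)\,m_1m_{h-1}\le\tfrac16\,m_h.
\]
From $(W^{c+1})'=\frac{c+1}2W^{c-1}(W^2)'$ we deduce, for $c\ge1$,
\[
[X^h]W^{c+1}\le\frac{c+1}{12h}\,[X^h]W^c.
\]
Expand $(1+W)^{-e}$ and $\log(1+W)$ in powers of $W$. The coefficient of $X^h$ is an alternating sum over $1\le c\le h$, and the ratio of the absolute values of consecutive terms is at most $(e+c)/(12h)<1$. So it is nonzero.
\end{prf}

\begin{prf}[Proof of Proposition \ref{local}]
The case $i>q$ is in Lemma \ref{vir}. Part (i) follows from Lemmas \ref{conn}, \ref{morse} and \ref{airy}.

(ii) We work over $U[t]$. Applying (\ref{two}) to $t^{-j}\vp_{jk}(S)Z^k$ gives a cocycle $Q_{jk}$ of degree $2k+3$ and weight $k-6j-3$. If $j\le(k-2)/6$, this weight is at least $-1$.

We claim that $H^3_d(\bar A(U[t]))$ vanishes in weights $\nu\ge-2$ for even $d\ge6$. Over $U$, the complexes $A(U[t^{\pm1}])$ and $A'_0$ are still de Rham complexes with values in an exterior algebra. Contraction with the Euler field $\sum l\,u^{j,l}\p/\p u^{j,l}$ shows that they have $H^p_d=0$ for $d>p$. By (\ref{bar}), both maps (\ref{two}) are therefore onto for $p=3$ and $d\ge5$. Each lowers the weight by one, so the classes in question come from $H^1_{d-2}(\bar M_\Pi)$ in weights $\nu\ge0$. By (\ref{nine}) this is a summand of $H^1_{d-3}(R_\Pi)$. The proof of Lemma \ref{morse} does not integrate in $s$, so it is valid over $U$, and this group is zero because $d-3$ is odd.

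Now we solve (\ref{mc}) recursively for even $m$, with all components of $Q_m$ of weight at least $-1$. The right hand side is a cocycle of even degree $m+2$ and of weights at least $-2$, and it is zero for $m<36$. By the claim it has a primitive of weights at least $-1$. We can choose the primitive to involve only the $\vp_{jk}$ with $2k+2<m$ and to vanish with them, since $D$ preserves the degree in each $\vp_{jk}$. We add to it the sum of the $Q_{jk}$ with $2k+2=m$ and $j\le(k-2)/6$. Substituting germs for the symbols proves (ii).

(iii) The class with parameter $\vp=\vp_{10}$ is obtained by (\ref{two}) from $t^{-1}\int\vp(s)s_{xx}/s_x$. Modulo a polynomial functional this equals $-t^{-1}\int\vp's_x\log(s_x/r)$. The last integral is invariant under reparametrizations of $x$, so at $t=0$ only the term $-s_x\vt$ of (\ref{D}) acts on it. Thus the class is represented by
\[
Q=t^{-1}DX,\qquad X=-\int\vp'(s)\,s_x^2\,\theta_s/r^2.
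\]
The only odd variable in $Q$ is $\theta_s$, so $r$ is a parameter in the computation of $[Q,Q]$.

Put $t=0$, and pass to the quotient by the ideal generated by $r-1$, $Dr$, $y^a$, $\eta_a$ and their derivatives. It is generated by $\xi$ and by the jets of $s$ and $\vt$, with $\p\xi=\sigma:=s_x\vt$ and $D\xi=\xi\sigma$. Write $s_l=\p^ls$ for $l\ge1$ and $\vt_l=\p^l\vt$ for $l\ge0$, and call the number of these factors in a monomial its length. On expressions free of $\xi$ we have $D=\xi\p+\delta$, where $\delta$ is free of $\xi$, raises the length by two, and satisfies $(\delta-\sigma)\p=\p\delta$. Let $\equiv$ denote equality modulo total derivatives, computed with the functions of $s$ frozen.

The shortest term of $Q$ is $\pm2\vp's_2\vt\vt_1$. So the shortest term of $T=[Q,Q]$ is a nonzero constant multiple of
\begin{equation}\label{T}
\vp'^2(2s_2\vt_1+s_3\vt)\,\p^2(\vt\vt_1)\equiv3\vp'^2s_3\vt\vt_1\vt_2\equiv3\vp'^2\sigma(\vt_1\vt_4+\vt_2\vt_3).
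\end{equation}
Suppose that $T=D(a+\xi b)+\p(c+\xi e)$, where $a,b,c,e$ are free of $\xi$. Then
\[
\p(a+e)=(\delta-\sigma)b,\qquad T=\delta a+\sigma e+\p c.
\]
The first equation shows that the parts of length two satisfy $e_{[2]}=-a_{[2]}$. The second shows that $c$ has no part of length three, and then that $T_{[4]}\equiv(\delta-\sigma)a_{[2]}$. Since $a_{[2]}$ has bidegree $(2,5)$, it is a multiple of $\vt\vt_5$ modulo total derivatives. Moreover
\[
(\delta-\sigma)(\vt\vt_5)\equiv D(\vt\vt_5)\equiv2\xi\vt_1\vt_5\equiv-2\sigma(\vt_1\vt_4-\vt_2\vt_3).
\]
A nonzero product of $s_1$ and a polynomial in the $\vt_l$ is not a total derivative. Comparison with (\ref{T}) therefore gives $\vp'=0$. This completes the proof of the propositions and of the Main Theorem.
\end{prf}

\section{Conclusion}
Under condition (\ref{gen}), the theorem settles the question of quasitriviality and the classification of infinitesimal deformations. For full deformations it gives two bounds that do not quite meet. At order $\ve^{2k+2}$, $k\ge2$, each constant eigenvalue contributes at least $\lfloor(k-2)/6\rfloor$ and at most $\lfloor(k+7)/6\rfloor$ new functions. We have not decided whether the classes with $k\ge1$ and $k-2<6j\le k+7$ extend to all orders. For each constant eigenvalue there are at most two such values of $j$ in each order. By Proposition \ref{global} and Lemma \ref{nf}, this is a question about the single family (\ref{model}).

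We have also not treated constant eigenvalues with $\kappa_i\equiv0$. Lemma \ref{mv} remains valid for them, so each can be studied separately from the other eigenvalues, but local models other than (\ref{model}) are needed.

\end{document}
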